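\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\NC}{{\mathcal N}_C}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\perr}{p_{\mathrm{err}}}
\newcommand{\pbar}{\bar p_{\mathrm{err}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Shannon Theoretic Limits\\ on Noisy Compressive Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ak\c{c}akaya and Tarokh showed that the support of a vector in ${\mathbb C}^M$ with $L$ non-zero entries can be recovered from $O(L)$ noisy Gaussian measurements when $L$ is proportional to $M$. They treated three recovery criteria and gave a converse for each. We prove their exact recovery theorem in about a page, from two scalar Gaussian integrals and Bernoulli's inequality. The proof needs a weaker hypothesis on the smallest coefficient, and it shows that $CL$ measurements suffice for every $C>1$. The same tools give the other two achievability theorems and all three converses. We also treat the sublinear regime $L=o(M)$.
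\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a vector ${\bf x}\in{\mathbb C}^M$ with exactly $L$ non-zero entries is observed through
\begin{equation}\label{model}
 {\bf y}={\bf Ax}+{\bf n},
\end{equation}
where ${\bf A}$ is a known $N\times M$ Gaussian matrix and ${\bf n}$ is Gaussian noise. The problem is to decide how large $N$ must be for a decoder of unlimited computing power to locate the non-zero entries.

Ak\c{c}akaya and Tarokh \cite{AT} studied this problem in the linear regime, where $M/L\to\beta>2$. They considered recovery of the whole support, of most of the support, and of most of the energy, and proved an achievability theorem and a converse in each case. Their principal result, which has by far the longest proof, is that $N=O(L)$ suffices for the whole support \cite[Theorem 2.1]{AT}. They analyze a joint typicality decoder with chi-square tail bounds. They then locate the largest term of a union bound by studying two derivatives of its exponent and the roots of a quartic.

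Wainwright \cite{W} had earlier obtained $N=O(L)$ for the decoder that selects the nearest subspace. He conditions on a good event for the noise and uses central and non-central chi-square tail bounds. Aeron, Saligrama and Zhao \cite{ASZ} reduce the problem to errors in one coordinate, using bounds on the singular values of submatrices, for $L/M\le0.04$. Later work treats general observation models \cite{SC}, polynomial-time decoders \cite{NT} and correlated columns \cite{GA}.

The simplest earlier proof that we know, and the closest to ours, is due to Rahnama Rad \cite{R}. He bounds the probability that a given wrong subspace is preferred by the Chernoff method. This uses the moment generating function of a non-central Gaussian quadratic form, the pairing of the eigenvalues of a difference of two projections, and an operator norm estimate. He then controls the union bound by proving, under a side condition, that its exponent is convex.

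This note keeps those two steps and removes the machinery from both. In the first, we bound the distance to the true subspace by the distance to the part of it that is shared with the wrong one. The subspaces being compared are then nested, and the Chernoff bound becomes a product of scalar integrals. In the second, we cap the number of missed indices at the point where a crude count of the wrong supports exceeds the number of all supports. Bernoulli's inequality then bounds every term by the same quantity.

Section \ref{sec:results} states the theorems and compares them with earlier work. Section \ref{sec:achieve} proves achievability, and Section \ref{sec:converse} proves the converses. Section \ref{sec:sublinear} applies the same bounds when $L=o(M)$.

\section{Main Results}\label{sec:results}

In \eqref{model}, the entries of ${\bf A}$ are $\NC(0,1)$, those of ${\bf n}$ are $\NC(0,\nu^2)$, and all are independent. Here $\NC$ is the circularly symmetric complex Gaussian law, and $\nu>0$ is fixed. We write $\cI$ for the support of ${\bf x}$ and put
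\[
 \mu=\min_{i\in\cI}|x_i|,\qquad P=\|{\bf x}\|^2 .
\]
A \emph{candidate} is a set $\cJ\subset\{1,\dots,M\}$ of size $L$. The number of indices and the energy that it misses are
\[
 d(\cJ)=|\cI\setminus\cJ|,\qquad s(\cJ)=\sum_{i\in\cI\setminus\cJ}|x_i|^2 .
\]
A decoder maps $({\bf A},{\bf y})$ to a candidate $\cJ$. For fixed $\alpha,\gamma\in(0,1)$, the three criteria of \cite{AT} count the output as a success in the following cases:
\begin{align*}
 \text{Error Metric 1:}\qquad & d(\cJ)=0,\\
 \text{Error Metric 2:}\qquad & d(\cJ)<\alpha L,\\
 \text{Error Metric 3:}\qquad & s(\cJ)<\gamma P.
\end{align*}

For achievability we use the \emph{nearest subspace decoder} $\cD$. It outputs a candidate whose columns span a subspace nearest to ${\bf y}$, with ties broken arbitrarily. Its probability of failure over ${\bf A}$ and ${\bf n}$, for the given ${\bf x}$, is denoted by $\perr$.

A converse has to exclude the decoder that always outputs one fixed set which happens to be $\cI$. As in the channel coding argument of \cite{AT}, we therefore fix the list of non-zero values of ${\bf x}$ and place them, in order, on a uniformly random support independent of $({\bf A},{\bf n})$. We write $\pbar$ for the least probability of failure of any decoder in this experiment.

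In the theorems below, ${\bf x}={\bf x}^{(M)}$ is a sequence of vectors with $L=\lfloor M/\beta\rfloor$ for a fixed $\beta>2$, and limits are taken as $M\to\infty$. The notation $f\succ g$, or $g\prec f$, means that $f>g$ for all large $M$. Logarithms are natural, $H$ is the binary entropy function, and
\[
 h=\beta H\Big(\frac1\beta\Big),\qquad
 \Phi(a)=\begin{cases}
 h-H(a)-(\beta-1)H\big(\frac{a}{\beta-1}\big) & \text{if } 0\le a\le 1-\frac1\beta,\\
 0&\text{if } a>1-\frac1\beta .
 \end{cases}
\]
On $(0,1-1/\beta)$ we have $\Phi'(a)=\log\frac{a^2}{(1-a)(\beta-1-a)}<0$, so $\Phi$ decreases strictly from $h$ to $0$ there.

\begin{thm}[Achievability for Error Metric 1]\label{ach1}
Let $C_1>1$ be any constant. If $L\mu^2/\log L\to\infty$ and $N\succ C_1L$, then $\perr\to0$ for Error Metric 1, faster than every negative power of $L$.
\end{thm}
\begin{proof} See Section \ref{pf:ach1}. \end{proof}

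\begin{thm}[Converse for Error Metric 1]\label{con1}
If, for some fixed $\varepsilon>0$,
\[
 N\prec\frac{h-\varepsilon}{\log(1+P/\nu^2)}\,L,
\]
then $\pbar\to1$ for Error Metric 1, exponentially fast in $M$.
\end{thm}
\begin{proof} See Section \ref{pf:con1}. \end{proof}

\begin{thm}[Achievability for Error Metric 2]\label{ach2}
Suppose that $L\mu^2\ge\lambda$ for a constant $\lambda>0$. If $N\succ C_3L$ for a constant
\[
 C_3>1+\frac{h+\log2}{\log\big(1+\alpha\lambda/(4\nu^2)\big)},
\]
then $\perr\to0$ for Error Metric 2, exponentially fast in $M$.
\end{thm}
\begin{proof} See Section \ref{pf:ach23}. \end{proof}

\begin{thm}[Converse for Error Metric 2]\label{con2}
If, for some fixed $\varepsilon>0$,
\[
 N\prec\frac{\Phi(\alpha)-\varepsilon}{\log(1+P/\nu^2)}\,L,
\]
then $\pbar\to1$ for Error Metric 2, exponentially fast in $M$.
\end{thm}
\begin{proof} See Section \ref{pf:con23}. \end{proof}

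\begin{thm}[Achievability for Error Metric 3]\label{ach3}
Suppose that $P$ is constant. If $N\succ C_5L$ for a constant
\[
 C_5>1+\frac{h+\log2}{\log\big(1+\gamma P/(4\nu^2)\big)},
\]
then $\perr\to0$ for Error Metric 3, exponentially fast in $M$.
\end{thm}
\begin{proof} See Section \ref{pf:ach23}. \end{proof}

\begin{thm}[Converse for Error Metric 3]\label{con3}
If, for some fixed $\varepsilon>0$,
\[
 N\prec\frac{\Phi\big(\gamma P/(L\mu^2)\big)-\varepsilon}{\log(1+P/\nu^2)}\,L,
\]
then $\pbar\to1$ for Error Metric 3, exponentially fast in $M$.
\end{thm}
\begin{proof} See Section \ref{pf:con23}. \end{proof}

\begin{coro}\label{cor}
Let $\perr({\bf A})$ and $\pbar({\bf A})$ be the failure probabilities given ${\bf A}$, and fix $\xi\in(0,1]$. Then $\PP(\perr({\bf A})\ge\xi)$ decays faster than every negative power of $L$ in the setting of Theorem \ref{ach1}, and exponentially in $M$ in the settings of Theorems \ref{ach2} and \ref{ach3}. In the setting of each converse there is a $c>0$ such that, for large $M$, $\pbar({\bf A})\ge1-e^{-cM}$ with probability at least $1-e^{-cM}$.
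\end{coro}
\begin{proof}
Apply Markov's inequality to $\perr({\bf A})$ and to $1-\pbar({\bf A})$. In the second case, choose $c$ with $1-\pbar\le e^{-2cM}$.
\end{proof}

\subsection{Discussion of The Results}

Theorem \ref{ach1} contains \cite[Theorem 2.1]{AT}. The hypothesis there is $L\mu^4/\log L\to\infty$, which implies ours because
\[
 \Big(\frac{L\mu^2}{\log L}\Big)^2=\frac{L\mu^4}{\log L}\cdot\frac{L}{\log L}.
\]
The proof in \cite{AT} takes $C_1>9+4\log(\beta-1)$. Here any $C_1>1$ will do, so one can have $N<M$ for every $\beta>2$. The achievability theorems of \cite{AT} assert that some decoder is reliable. We establish them with $\cD$, which needs to know neither $\mu$ nor $\nu$, and we make no claim about the joint typicality decoder.

The remaining statements contain the other five theorems and the six corollaries of \cite[Section II]{AT}, with no loss in the constants. For $C_3$ and $C_5$, put $S=\alpha\lambda$ or $S=\gamma P$. The estimates of \cite{AT} need a constant above $1+4h(1+\nu^2/S)^2$. Our thresholds are at most the smaller number $1+\frac32h(1+4\nu^2/S)$, since $h\ge2\log2$ and $\log(1+u)\ge u/(1+u)$. The converse thresholds are those derived in \cite{AT}, and as there, they give nothing when $\Phi$ vanishes. For $P>1$, the form $N\prec C_2L/\log P$ of the first converse is obtained with $C_2=(h-\varepsilon)\log P/\log(1+P/\nu^2)$.

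Our contribution is the proof. That $O(L)$ measurements suffice under a condition on $\mu^2$ is already known \cite{W,ASZ,R}. A bound of the same shape as Lemma \ref{pair} below, for real data and with other constants, is proved in \cite{R}. Passing to the intersection of two supports is a familiar step in variable selection; in \cite[proof of Lemma 4]{AL}, for instance, it is used to bound a noise term by a chi-square variable. Here we take that step inside the Chernoff bound, with the Bhattacharyya exponent $1/2$, so that the whole expectation factors. In the converses, the genie and the count of nearby supports come from \cite{AT}. The use of H\"older's inequality is a standard form of Arimoto's method \cite{Ar}; see \cite{VJ} for related bounds in estimation, and \cite{SC} for other strong converses in support recovery.

\section{Achievability Proofs}\label{sec:achieve}

\subsection{Notation}

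Dividing ${\bf x}$, ${\bf n}$ and ${\bf y}$ by $\nu$, we assume $\nu=1$ in all proofs. The non-asymptotic bounds of this section need only $1\le L\le M/2$ and $N>L$. For an index set $\cJ$, let $V_\cJ$ be the span of the columns ${\bf a}_j$, $j\in\cJ$, of ${\bf A}$, and let $R_\cJ=\dist({\bf y},V_\cJ)^2$. Thus $\cD$ can output $\cJ$ only if $R_\cJ\le R_\cI$.

If $z\sim\NC(0,\sigma^2)$, then $\re(\bar cz)$ is a real Gaussian variable and $|z|^2$ is exponential. Hence, for $c\in{\mathbb C}$ and real $a<1/\sigma^2$,
\begin{equation}\label{gauss}
 \EE\, e^{\re(\bar cz)}=e^{\sigma^2|c|^2/4},\qquad
 \EE\, e^{a|z|^2}=\frac1{1-a\sigma^2}.
\end{equation}
We use Bernoulli's inequality in the form
\begin{equation}\label{bern}
 (1+u)^a\le1+au\qquad(u>-1,\ 0\le a\le1).
\end{equation}

\subsection{Comparing Two Subspaces}

\begin{lem}\label{pair}
Let $\cJ\ne\cI$ be a candidate, with $d=d(\cJ)$ and $s=s(\cJ)$. Then
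\[
 \PP(R_\cJ\le R_\cI)\le 2^d\,(1+s/4)^{-(N-L)}.
\]
\end{lem}

\begin{proof}
Condition on the columns indexed by $\cJ$, which are almost surely linearly independent. From them construct an orthonormal basis of ${\mathbb C}^N$ whose first $L-d$ vectors span $V_{\cI\cap\cJ}$ and whose first $L$ vectors span $V_\cJ$. The vectors ${\bf v}=\sum_{i\in\cI\setminus\cJ}x_i{\bf a}_i$ and ${\bf n}$ are independent of these columns and of each other. So their coordinates $v_k\sim\NC(0,s)$ and $n_k\sim\NC(0,1)$ in this basis are all independent.

Since ${\bf y}-({\bf v}+{\bf n})\in V_\cJ$ and ${\bf y}-{\bf n}\in V_\cI$,
\[
 R_\cJ=\sum_{k>L}|v_k+n_k|^2,\qquad
 R_\cI=\dist({\bf n},V_\cI)^2\le\dist({\bf n},V_{\cI\cap\cJ})^2=\sum_{k>L-d}|n_k|^2 .
\]
Therefore
\[
 \PP(R_\cJ\le R_\cI)\le\EE\, e^{(R_\cI-R_\cJ)/2}
 \le\prod_{k=L-d+1}^{L}\EE\, e^{|n_k|^2/2}\ \prod_{k=L+1}^{N}\EE\, e^{-|v_k|^2/2-\re(\bar v_kn_k)} .
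\]
By \eqref{gauss}, each factor of the first product is $2$. Integrating over $n_k$ and then over $v_k$, each factor of the second is $\EE\, e^{-|v_k|^2/4}=(1+s/4)^{-1}$.
\end{proof}

\subsection{Proofs for the Three Error Metrics}

\subsubsection{Proof of Theorem \ref{ach1} (Error Metric 1)}\label{pf:ach1}

Put $\theta=\mu^2/4$. There are $T_d=\binom Ld\binom{M-L}d$ candidates that miss $d$ indices, and each has $s\ge d\mu^2$. By Lemma \ref{pair},
\begin{equation}\label{union}
 \perr\le\sum_{d=1}^L2^d\,T_d\,(1+d\theta)^{-(N-L)} .
\end{equation}
Let $D\ge1$ be any real number with $\binom ML\le M^D$. Since $2L\le M$ and $2^L\le(M/L)^L\le\binom ML$, we have both
\[
 2^dT_d\le(2LM)^d\le M^{2d}
 \qquad\text{and}\qquad
 2^dT_d\le2^L\binom ML\le M^{2D}.
\]
With $m=\min(d,D)\ge1$, these bounds and \eqref{bern} give
\[
 2^dT_d\le M^{2m},\qquad 1+d\theta\ge1+m\theta\ge(1+D\theta)^{m/D}.
\]
So the $d$th term of \eqref{union} is at most $q^m$, where $q=M^2(1+D\theta)^{-(N-L)/D}$. If $q\le1$, every term is at most $q$, and $\perr\le Mq$. If $q>1$, the last inequality is trivial. In either case,
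\begin{equation}\label{exact}
 \perr\le M^3\Big(1+\frac{D\mu^2}{4}\Big)^{-(N-L)/D}.
\end{equation}

As $\binom ML\le e^M$, we may take $D=M/\log M$. Then \eqref{exact} reads
\[
 \perr\le M^{3-\kappa},\qquad
 \kappa=\frac{N-L}{M}\,\log\Big(1+\frac{M\mu^2}{4\log M}\Big).
\]
The first factor of $\kappa$ has lower limit at least $(C_1-1)/\beta>0$. The second tends to infinity, because $L\mu^2/\log L\to\infty$ and $M/L\to\beta$. Hence $\kappa\to\infty$. \qed

\subsubsection{Proof of Theorems \ref{ach2} and \ref{ach3} (Error Metrics 2 and 3)}\label{pf:ach23}

A failure implies that the output has $s(\cJ)\ge S$, where $S=\alpha\lambda$ for Error Metric 2 and $S=\gamma P$ for Error Metric 3. Summing Lemma \ref{pair} over such candidates gives
\begin{equation}\label{partial}
 \perr\le2^L\binom ML(1+S/4)^{-(N-L)} .
\end{equation}
Since $\log\binom ML=hL+o(L)$, this is exponentially small when $N\succ CL$ and $(C-1)\log(1+S/4)>h+\log2$. \qed

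\section{Proofs of Converses}\label{sec:converse}

\subsection{Genie-Aided Decoding and a Change of Measure}

The support $\cI$ is now uniformly random, and a genie tells the decoder the list of non-zero values. Let $b$ be the success probability of the best blind guess, that is,
\[
 b=\max_{\cJ}\ \PP(\text{the fixed candidate $\cJ$ is a success}).
\]

\begin{lem}\label{holder}
For each error metric and every $t\in(0,1]$,
\[
 1-\pbar\le\Big(b\,(1+P)^{(1+t)N}\Big)^{t/(1+t)} .
\]
\end{lem}

\begin{proof}
Fix a decoder, and let $G$ be the event that it succeeds. Let $\PP$ be the law of $(\cI,{\bf A},{\bf y})$. Let $\QQ$ be the law obtained when ${\bf y}$ is replaced by an $\NC(0,(1+P)I_N)$ vector independent of $(\cI,{\bf A})$. Under $\QQ$ the output is independent of $\cI$, so $\QQ(G)\le b$. With $r=(1+P)^{-1/2}$ and ${\bf n}={\bf y}-{\bf Ax}$,
\[
 \Lambda=\frac{d\PP}{d\QQ}=(1+P)^N\prod_{k=1}^Ne^{|ry_k|^2-|n_k|^2}.
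\]

Under $\PP$, given $\cI$, the pairs $(ry_k,n_k)$ are independent circularly symmetric Gaussian vectors with unit variances and correlation $r$. Thus $f_k=ry_k+n_k$ and $g_k=ry_k-n_k$ are independent, with variances $2+2r$ and $2-2r$. Also $|ry_k|^2-|n_k|^2=\re(\bar f_kg_k)$. By \eqref{gauss}, and then \eqref{bern} with $u=r^2-1$ and $a=t^2$,
\[
 \EE_\PP\, e^{t\re(\bar f_kg_k)}=\EE_\PP\, e^{t^2(1-r)|f_k|^2/2}
 =\frac1{1-t^2(1-r^2)}\le(1+P)^{t^2}.
\]
Hence $\EE_\QQ\Lambda^{1+t}=\EE_\PP\Lambda^t\le(1+P)^{t(1+t)N}$, and H\"older's inequality yields
\[
 \PP(G)=\EE_\QQ(\Lambda\,{\bf 1}_G)
 \le\big(\EE_\QQ\Lambda^{1+t}\big)^{1/(1+t)}\,\QQ(G)^{t/(1+t)}
 \le(1+P)^{tN}\,b^{t/(1+t)}. \qedhere
\]
\end{proof}

Suppose that some $\phi\le h$, which may depend on $M$, satisfies
\begin{equation}\label{blind}
 b\le e^{-\phi L+o(L)},
\end{equation}
and that $N\log(1+P)\prec(\phi-\varepsilon)L$. Then $\varepsilon<h$, and the choice $t=\varepsilon/(2h)$ gives
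\[
 \log\big(b\,(1+P)^{(1+t)N}\big)\le(t\phi-\varepsilon)L+o(L)\le-\varepsilon L/2+o(L).
\]
By Lemma \ref{holder}, $1-\pbar$ is then exponentially small. It remains to check \eqref{blind} for each metric.

\subsubsection{Proof of Theorem \ref{con1} (Error Metric 1)}\label{pf:con1}

Here $b=1/\binom ML$, so \eqref{blind} holds with $\phi=h$. \qed

\subsubsection{Proof of Theorems \ref{con2} and \ref{con3} (Error Metrics 2 and 3)}\label{pf:con23}

Put $a=\alpha$ for Error Metric 2 and $a=\gamma P/(L\mu^2)$ for Error Metric 3. In both cases success implies $d(\cJ)\le aL$; in the second this follows from $s(\cJ)\ge d(\cJ)\mu^2$. For large $M$, the hypothesis on $N$ forces $\Phi(a)>0$, so $a<1-1/\beta$. Using $\binom nk\le e^{nH(k/n)}$ and the monotonicity of $\Phi$,
\[
 b\le\binom ML^{-1}\sum_{0\le d\le aL}\binom Ld\binom{M-L}d
 \le\sum_{0\le d\le aL}e^{-\Phi(d/L)L+o(L)}
 \le e^{-\Phi(a)L+o(L)} .
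\]
The error terms are uniform in $d$ and $a$, because $M=\beta L+O(1)$ and $H$ is uniformly continuous. So \eqref{blind} holds with $\phi=\Phi(a)$. \qed

\section{Sublinear Regime}\label{sec:sublinear}

The bounds \eqref{exact} and \eqref{partial} and Lemma \ref{holder} do not require $L$ to be proportional to $M$. In this section we assume $L=o(M)$.

\begin{thm}[Achievability for Error Metric 1]\label{sub1}
If $L\mu^2\to\infty$ and $N\succ CL\log(M-L)$ for some constant $C>0$, then $\perr\to0$.
\end{thm}
\begin{proof}
Taking $D=L$ in \eqref{exact} gives $\perr\le M^3(1+L\mu^2/4)^{1-C\log(M-L)}$ for large $M$. This tends to $0$.
\end{proof}

\begin{thm}[Achievability for Error Metrics 2 and 3]\label{sub2}
For Error Metric 2, suppose that $L\mu^2\ge\lambda$ for a constant $\lambda>0$, and put $S=\alpha\lambda$. For Error Metric 3, suppose that $P$ is constant, and put $S=\gamma P$. If $N\succ CL\log(M/L)$ for a constant $C>1/\log\big(1+S/(4\nu^2)\big)$, then $\perr\to0$.
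\end{thm}
\begin{proof}
Insert $\binom ML\le(eM/L)^L$ in \eqref{partial}, and use $\log(M/L)\to\infty$.
\end{proof}

\begin{thm}[Converses]\label{sub3}
Let $a$ be $0$, $\alpha$ or $\gamma P/(L\mu^2)$ for Error Metric 1, 2 or 3 respectively. If, for some fixed $\varepsilon\in(0,1)$,
\[
 N\prec\frac{(1-a-\varepsilon)\,L\log(M/L)}{\log(1+P/\nu^2)},
\]
then $\pbar\to1$.
\end{thm}
\begin{proof}
A fixed candidate succeeds only if $\cI$ contains one of its subsets of size at least $(1-a)L$. A given set of size $k$ lies in $\cI$ with probability at most $(L/M)^k$, so $b\le2^L(L/M)^{(1-a)L}$. With $t=\varepsilon/2$ we obtain
\[
 b\,(1+P)^{(1+t)N}\le\big(2(L/M)^{\varepsilon/2}\big)^L\to0,
\]
and Lemma \ref{holder} applies.
\end{proof}

Theorems \ref{sub1} and \ref{sub2} contain the achievability statements of \cite[Section V]{AT}; for the first, note that $L\mu^4\to\infty$ implies $L\mu^2\to\infty$. The converses in that section have $\log(M-L)$ where Theorem \ref{sub3} has $\log(M/L)$. The two have the same order when $L\le M^{1-c}$ for a constant $c>0$, but the larger one is not valid for every $L=o(M)$. Indeed, take $L=\lfloor M/\log M\rfloor$, constant $P$, and non-zero entries of equal modulus. Theorem \ref{sub2} then gives reliable recovery under Error Metrics 2 and 3 from $O(L\log\log M)$ measurements.

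\end{document}
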